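\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Analytical ground state of the quantum Rabi model with an exponentially small error at all couplings and detunings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a variational solution of the quantum Rabi model whose error is controlled in the whole parameter plane. It uses $2(n+1)$ displaced and squeezed Fock states, with the displacement and the squeezing given by explicit formulas. We prove that the error of the ground-state energy is at most $C\omega e^{-n/30}$, where $\omega$ is the photon frequency and $C$ depends on neither the coupling nor the detuning. The bound holds through the superradiant transition and extends to the excited states. Without squeezing, the worst-case error of a displaced Fock basis is at least $\omega/(16n+8)$. We also bound the error of a lowest-order closed formula, and show that the ground-state wavefunction and the mean photon number converge exponentially and uniformly.
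\end{abstract}

\maketitle

The quantum Rabi model, or Jaynes-Cummings model with its counter-rotating terms, is the simplest description of an atom coupled to a quantized field. Experiments now cover a large part of its parameter plane. In superconducting circuits the coupling strength has grown from about a tenth of the photon frequency \cite{Niemczyk} to more than the photon frequency \cite{Yoshihara}. Trapped ions also reach large positive detunings \cite{Cai}, where the ground state approaches a superradiant transition \cite{HPP}. An approximate solution should therefore remain reliable when the coupling and the detuning vary together.

The Hamiltonian is
\begin{equation}
H=\omega\Big(a^\dagger a+\frac12\Big)+\frac{\Omega}{2}\sigma_z+g\sigma_x(a^\dagger+a),
\label{H}
\end{equation}
with photon frequency $\omega$, atomic frequency $\Omega>0$ and coupling $g>0$. Its regular levels are zeros of transcendental series \cite{Braak}, so finite expressions require approximations. Zhang \emph{et al.} \cite{Zhang} improved the generalized rotating-wave approximation \cite{Irish} by a generalized variational method (GVM), and found an explicit ground-state energy that works for $g\lesssim0.8\omega$. Higher accuracy has been reached with displaced Fock bases \cite{Chen,Bastarrachea}, moment expansions \cite{Travenec}, and superpositions of displaced squeezed states \cite{Hwang,Ying,Leroux,Cong,CZZ}. That accuracy was assessed numerically. Rigorous estimates are fewer \cite{HMS,Lanuza,UFV}. The closest to our aim are those of Unanyan, Fleischhauer and Vitanov \cite{UFV}. They confine the ground-state energy to an interval of width $\omega$, narrow it at the critical point, and prove the order of magnitude of the photon number on both sides of the transition and at it. These intervals cannot be shrunk at given parameters. Validated numerics is possible at individual parameter values, but it has used photon cutoffs that grow as $g^2$ \cite{BL}. To our knowledge, no approximation of fixed size has been proved to reach an arbitrary prescribed accuracy for all $g$ and $\Omega$.

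Here we give such an approximation. Its matrix elements are elementary, and no nonlinear parameter has to be optimized. An accuracy $\eta\omega$ in the energy requires only $O(\log(1/\eta))$ states, whatever the values of $g$ and $\Omega$. The method also treats the excited states, for which the GVM fails \cite{Zhang}. We then derive explicit expressions for the ground-state energy, compare with the earlier bases, and control the mean photon number.

We set $\omega=1$ and first write the Hamiltonian as a sum of squares. Let $a=(x+ip)/\sqrt2$, $\beta=\sqrt2g$ and $d=\Omega/(2\beta)$. Then $H=(p^2+x^2)/2+\beta D$ with $D(x)=x\sigma_x+d\sigma_z$. With $\gamma=2g/\sqrt\Omega$ and $R=\max(\beta,d)$, define
\begin{align}
\mu&=\beta/R=\min(1,\gamma^2), & x_0^2&=R^2-d^2,\nonumber\\
\rho^2&=\beta R=\max(2g^2,\Omega/2), & \kappa^2&=1-\mu d^2/R^2 .
\end{align}
For $\gamma\le1$ we have $x_0=0$ and $\kappa^2=1-\gamma^2$. For $\gamma\ge1$ we have $x_0=\kappa\rho$ and $\kappa^2=1-\gamma^{-4}$. Thus $x_0$ and $\kappa$ are the displacement and the soft-mode frequency of Ref.~\cite{HPP}, and $E_c=x_0^2/2-\rho^2$ is the classical energy. Since $\rho=\sqrt\mu R$ and $D^2=x^2+d^2$, the matrix $B=\rho+\sqrt\mu D$ satisfies
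\begin{equation}
B(2\rho-B)=-\mu(x^2-x_0^2).
\label{B}
\end{equation}
Using $(1-\mu)x_0=0$, we obtain
\begin{align}
K\equiv2(H-E_c)&=p^2+x^2-x_0^2+2\rho B\nonumber\\
&=p^2+(1-\mu)x^2+B^2 .
\label{K}
\end{align}

The basis of order $n$ is built from an oscillator centered at $x_0$ with frequency
\begin{equation}
\nu=\nu_n=\min\big\{1,\max[\kappa,(n/\rho^2)^{1/3}]\big\}.
\label{nu}
\end{equation}
Note that $\kappa\le\nu_1\le\nu_n\le n^{1/3}\nu_1$. Let $h_j$ be the Fock states of $b=[\nu(x-x_0)+ip]/\sqrt{2\nu}$, and let $P$ be the reflection $x\to-x$. We use the functions $h_j$ and $Ph_j$ with $0\le j\le n$. The use of two squeezed wave packets comes from Refs.~\cite{Hwang,Ying,Leroux,Cong,CZZ}, and letting the width depend on the cutoff is a known device of Hermite approximation \cite{HuYu}. What we add is the rule (\ref{nu}) and the proof that it works uniformly.

The parity $\Pi=-\sigma_zP$ is conserved. In the $\sigma_x$ basis, a state with $\Pi=\pm1$ has components $(f,\mp Pf)/\sqrt2$. On $f$ the Hamiltonian acts as $G\mp\Omega P/2$, where $G=(p^2+x^2)/2+\beta x$. The operators $G$ and $G'=G-2\beta x$ are quadratic in $b$ and $b^\dagger$, hence pentadiagonal in the $h_j$. The symmetric matrix $O_{ij}=\langle h_i|P|h_j\rangle$ is, for $i\ge j$,
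\begin{equation}
O_{ij}=(-1)^i\sqrt{j!/i!}\;\zeta^{(i-j)/2}e^{-\zeta/2}L_j^{i-j}(\zeta),
\end{equation}
where $\zeta=2\nu x_0^2$ and $L_j^{i-j}$ is an associated Laguerre polynomial. The Hamiltonian and overlap matrices are therefore
\begin{equation}
\mathsf H=\begin{pmatrix}G&GO\\OG&G'\end{pmatrix}\mp\frac\Omega2\begin{pmatrix}O&1\\1&O\end{pmatrix},\quad
\mathsf S=\begin{pmatrix}1&O\\O&1\end{pmatrix}.
\label{matrices}
\end{equation}
The products are finite sums, taken before each block is cut to $i,j\le n$. When $x_0=0$ the two families of functions coincide up to signs, and only the upper left block is kept.

Fix a parity sector. Let $E_0<E_1<\cdots$ be its exact levels, and let $E_k^{(n)}$ be the ordered roots of $\det(\mathsf H-E\mathsf S)=0$. From now on $C$ denotes positive constants that may change from line to line but are \emph{independent of $g$, $\Omega$, $n$ and $k$}. Our main result is that, for all $g,\Omega>0$ and $n\ge C(k+1)$,
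\begin{equation}
0\le E_k^{(n)}-E_k\le C\nu_1e^{-n/30}.
\label{energy}
\end{equation}
The ground state $\Psi$ lies in the sector $\Pi=+1$, as one sees on replacing $f$ by $|f|$. Let $\Psi^{(n)}$ be the normalized state belonging to $E_0^{(n)}$ in that sector, with $\langle\Psi|\Psi^{(n)}\rangle\ge0$. We also show that, for $n\ge C$,
\begin{equation}
\|\Psi^{(n)}-\Psi\|_K^2\le Ce^{-n/30},
\label{state}
\end{equation}
where $\|f\|_K^2=\|f\|^2+\langle f|K|f\rangle/\nu_1$. The factor $\nu_1\le1$ will turn out to be the size of the lowest gap in this sector. The energy error is thus small even compared with the gap that closes at the transition.

The proof of Eq.~(\ref{energy}) has four steps. The first locates the eigenvalues $\epsilon_k=2(E_k-E_c)$ of $K$. As in Ref.~\cite{UFV}, we use the lower adiabatic potential. With $r=\sqrt{x^2+d^2}$, Eq.~(\ref{K}) gives
\begin{equation}
K\ge p^2+U,\qquad U=(1-\mu)x^2+\mu(r-R)^2 .
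\end{equation}
Let $s=\big||x|-x_0\big|$. Then
\begin{equation}
\sqrt U\ge\frac s3\min\{1,\max(\kappa,s/\rho)\}.
\label{U0}
\end{equation}
Indeed, $|r-R|=s(|x|+x_0)/(r+R)$, $r\le R+s$ and $|x|+x_0\ge\max(s,x_0)$. Hence $|r-R|\ge\frac s3\min\{1,\max(s,x_0)/R\}$, which is Eq.~(\ref{U0}) for $\gamma\ge1$. For $\gamma<1$ it gives $U\ge s^2[\kappa^2+\mu^2\min(1,s^2/\rho^2)/9]$, and Eq.~(\ref{U0}) follows from $\kappa^2+\mu^2/9\ge1/9$.

Put $\ell=\ell_n=\sqrt{n/\nu_n}$. Equation (\ref{nu}) implies $\nu\le\max(\kappa,\ell/\rho)$, so that for $0<\lambda\le1$
\begin{equation}
\sqrt U\ge\lambda\nu s/3\qquad\text{if } s\ge\lambda\ell .
\label{U}
\end{equation}
It also implies that $\nu=1$ if $\rho^2<n$, and that
\begin{equation}
x_0/\rho\le\nu,\quad \ell/\rho\le\nu\qquad\text{if }\rho^2\ge n .
\label{scale}
\end{equation}

For an upper bound, take these scales at $n=k+1$. Let $f$ be a combination of the first $k+1$ sine modes on $(x_0,x_0+\ell)$, so that $\|f'\|^2\le\pi^2n\nu\|f\|^2$. Let $v(x)$ be the real unit eigenvector of $D$ with eigenvalue $-r$. The expectation of $K$ in the state $fv$ is $\int[|f'|^2+(|v'|^2+U)|f|^2]dx$. Since $|v'|=d/(2r^2)\le1/(4x)$, Hardy's inequality bounds the $v'$ term by $\|f'\|^2/4$. On the interval we have $U\le9n\nu/4$. This follows from $U\le s^2$ if $\rho^2<n$, and otherwise from $r-R\le s(2x_0+s)/(2R)$ and Eq.~(\ref{scale}). The state can be continued to $x<0$ with either parity, so the min-max principle gives, in both sectors,
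\begin{equation}
0<\epsilon_k\le15(k+1)\nu_{k+1}.
\label{levels}
\end{equation}

The second step localizes the eigenstates in position and momentum. Return to general $n$, and put $\delta=1/24$ and $t=\delta\sqrt{n\nu}$. Let $\psi$ be a normalized eigenstate of $K$ of definite parity, with eigenvalue $\epsilon\le t^2$. We claim that
\begin{equation}
\|e^{ts}\psi\|^2\le2e^{n/24},\qquad \|e^{\pm\delta\ell p}\psi\|^2\le2e^{n/24}.
\label{local}
\end{equation}
All weighted norms below are finite. Indeed, the three-term recurrence for the ordinary Fock amplitudes $f_j$ gives $\sup_{i\ge j}|f_i|=O(j^{-1/2})\sup_{i\ge j-1}|f_i|$ at fixed parameters, so they decay faster than any exponential.

For $f=e^{ts}\psi$, integration by parts gives Agmon's identity \cite{Agmon}, $\langle f|K|f\rangle=(\epsilon+t^2)\|f\|^2\le2t^2\|f\|^2$. By Eq.~(\ref{U}), $U\ge n\nu/144=4t^2$ for $s\ge\ell/2$. At least half of $\|f\|^2$ therefore comes from $s\le\ell/2$, where $e^{2ts}\le e^{n/24}$. This proves the first bound.

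The second bound must capture the squeezing. We use a complex translation \cite{CT} together with a complex rotation of the spin,
\[
f(x)=e^{-\phi\sigma_y/2}\psi(x+iy),\qquad y=\pm\delta\ell .
\]
Then $\tilde Kf=\epsilon f$, where $\tilde K$ is the transformed operator. With $\tau=\tanh\phi$, the Hermitian part of $\tilde K$ is
\[
p^2+x^2-y^2-x_0^2+2\rho^2+2\beta\cosh\phi\,[x\sigma_x+(d-y\tau)\sigma_z].
\]
Since $\beta=\sqrt\mu\rho$, the last term is at least $-\mu x^2-\mu(d-y\tau)^2-\rho^2\cosh^2\phi$. Using $\rho^2=x_0^2+\mu d^2$, we find that the Hermitian part is at least $p^2-\Gamma$, where
\[
\Gamma=y^2-2\mu dy\tau+\mu y^2\tau^2+\frac{\rho^2\tau^2}{1-\tau^2}.
\]
If $\rho^2<n$ we take $\tau=0$, and $\Gamma=t^2$. Otherwise we take $\tau=yd/R^2$. Then $|\tau|\le\delta\nu$ by Eq.~(\ref{scale}), and
\begin{equation}
\Gamma=y^2\Big[\kappa^2+\mu\tau^2+\frac{(1-\kappa^2)\tau^2}{1-\tau^2}\Big]\le2y^2\nu^2=2t^2 .
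\end{equation}
In both cases $\|pf\|^2\le3t^2\|f\|^2$, so at least two thirds of $\|f\|^2$ comes from $|p|\le3t$. Since $f=e^{-\phi\sigma_y/2}e^{-yp}\psi$, this yields $\|e^{-yp}\psi\|^2\le\frac32e^{2|\phi|}e^{6t|y|}$. Here $e^{2|\phi|}\le25/23$ and $6t|y|=n/96$, which completes the proof of Eq.~(\ref{local}).

The third step turns localization into decay of the expansion coefficients. Define
\[
X=\frac{x-x_0}{\ell},\quad Y=\frac{p}{\nu\ell},\quad
\chi(x)=\int_{-\infty}^{\sqrt\nu x}\frac{e^{-u^2}}{\sqrt\pi}\,du .
\]
Then $b=\sqrt{n/2}\,(X+iY)$. Because $\chi(x)+\chi(-x)=1$, we have $\psi=(1\pm\Pi)\chi\psi$. For $x\ge0$, $|x-x_0|=s$. For $x<0$, $|x-x_0|\le s+2|x|$ and $\chi e^{2t|x|}\le e^{2t|x|-\nu x^2}\le e^{\delta^2n}$. Moreover, $|\chi(x+iy)|\le e^{\nu y^2}=e^{\delta^2n}$. By Eq.~(\ref{local}), the four norms $\|e^{\pm\delta nX}\chi\psi\|$ and $\|e^{\pm\delta nY}\chi\psi\|$ are thus at most $M=\sqrt2\,e^{n/48+\delta^2n}$.

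In a coherent state $|\alpha\rangle$ of $b$, both $X$ and $Y$ are Gaussian with variance $1/(2n)$, and one of them has a mean of modulus at least $|\alpha|/\sqrt n$. The Cauchy-Schwarz inequality with the corresponding weight gives
\[
|\langle\alpha|\chi\psi\rangle|\le M\exp\big(\delta^2n/2-\delta\sqrt n\,|\alpha|\big).
\]
Expand $\chi\psi=\sum_jc_jh_j$, with spinor coefficients $c_j$. Then $e^{|\alpha|^2/2}\langle\alpha|\chi\psi\rangle=\sum_jc_j\bar\alpha^j/\sqrt{j!}$. Cauchy's estimate on the circle $|\alpha|^2=j$, together with $j!\le j^{j+1/2}e^{1-j}$, gives for $j\ge1$
\begin{equation}
|c_j|^2\le6\sqrt j\,\exp\Big(\frac{3n}{64}-\frac{\sqrt{nj}}{12}\Big).
\end{equation}
Let $w=\sum_{j\ge n-1}c_jh_j$, and let $Z$ be any product of at most three factors $X$ or $Y$. Expanding $Z$ in $b$ and $b^\dagger$, and comparing the sum with an integral, we get
\begin{equation}
\|Zw\|^2\le\sum_{j\ge n-1}\Big(\frac{2j+6}{n}\Big)^3|c_j|^2\le C\sqrt n\,e^{-7n/192}.
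\label{tail}
\end{equation}

The fourth step constructs the trial states. Simply dropping $w$ does not give a uniform bound, because an error in the upper spin branch costs an energy of order $\rho^2$, which can be arbitrarily large. We remove this cost with the filter
\begin{equation}
F=1-\frac{K-\epsilon}{4\rho^2}\quad(\rho^2\ge n),\qquad F=1\quad(\rho^2<n).
\end{equation}
It leaves $\psi$ unchanged, commutes with $\Pi$, and raises the index $j$ by at most two. Therefore $\psi-z$ belongs to our trial space, where $z=(1\pm\Pi)Fw$.

Suppose that $\rho^2\ge n$, and put $A=p^2+x^2-x_0^2-\epsilon$. Equations (\ref{B}) and (\ref{K}) give
\begin{equation}
F=\frac{2\rho-B}{2\rho}-\frac{A}{4\rho^2},\quad
BF=-\frac{\mu(x^2-x_0^2)}{2\rho}-\frac{BA}{4\rho^2}.
\end{equation}
The term of order $\rho$ has cancelled from $BF$. The remaining operators are
\begin{align}
\frac B\rho&=1+\frac{D(x_0)}R+\frac\ell RX\sigma_x,\nonumber\\
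\frac{x^2-x_0^2}{\rho\nu\ell}&=\frac{2x_0}{\rho\nu}X+\frac{\ell}{\rho\nu}X^2,\nonumber\\
\frac{p^2-\epsilon}{\rho\nu\ell}&=\frac{\nu\ell}{\rho}\Big(Y^2-\frac{\epsilon}{n\nu}\Big).
\label{poly}
\end{align}
By Eq.~(\ref{scale}), all coefficients here are at most $2$ in norm, and $\nu\ell/\rho\le1$. Also $\sqrt{1-\mu}\,x=\sqrt{1-\mu}\,\ell X$ with $\sqrt{1-\mu}\le\nu$. Hence
\[
F,\qquad\frac{pF}{\nu\ell},\qquad\frac{\sqrt{1-\mu}\,xF}{\nu\ell},\qquad\frac{BF}{\nu\ell}
\]
are polynomials of degree at most three in $X$ and $Y$, with coefficients bounded by $C$. The same holds for $\rho^2<n$, where $F=1$ and $\nu\ell=\sqrt n>\rho$. Since $(\nu\ell)^2=n\nu$, Eqs.~(\ref{K}) and (\ref{tail}) give
\begin{equation}
\|z\|^2+\frac{\langle z|K|z\rangle}{n\nu}\le C\sqrt n\,e^{-7n/192}.
\label{z}
\end{equation}

For $n\ge C(k+1)$, Eq.~(\ref{levels}) ensures that $\epsilon_k\le t^2$, so the construction applies to the lowest $k+1$ eigenstates. We extend it linearly to their span. A unit vector $\psi$ in the span then has a trial state $\varphi=\psi-z$, where $z$ obeys Eq.~(\ref{z}) with an extra factor $k+1$. In particular $\|z\|\le1/2$, and the trial states span $k+1$ dimensions. The operator $K-\epsilon_k$ is nonpositive on the span of the eigenstates, while the component of $\varphi$ orthogonal to that span equals that of $-z$. Thus $\langle\varphi|K-\epsilon_k|\varphi\rangle\le\langle z|K|z\rangle$. The min-max principle now gives
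\[
0\le E_k^{(n)}-E_k\le C(k+1)n^{3/2}\nu_ne^{-7n/192}.
\]
Since $\nu_n\le n^{1/3}\nu_1$ and $7/192>1/30$, Eq.~(\ref{energy}) is proved.

The wavefunction bound requires in addition a uniform gap in the sector $\Pi=+1$,
\begin{equation}
\epsilon_1-\epsilon_0\ge\nu_1/C .
\label{gap}
\end{equation}
Suppose instead that $(\epsilon_1-\epsilon_0)/\nu_1\to0$ along a sequence of parameters. We pass to subsequences freely. If $\rho$ stays bounded, $(g,\Omega)$ converges. The sector Hamiltonian is a Jacobi matrix with diagonal $j+\frac12-(-1)^j\Omega/2$ and off-diagonal $g\sqrt{j+1}$. Its eigenvalues are continuous, and the lowest is simple for all $g,\Omega\ge0$. This is a contradiction.

If $\rho\to\infty$, we use the variable $X$ with $n=1$. Then $Y=-i\partial_X$ and $\ell/\rho\le\rho^{-2/3}\to0$. By Eq.~(\ref{levels}), the two eigenfunctions, normalized in $X$, are bounded in the Sobolev space $H^1$. They therefore converge locally uniformly to $H^1$ spinors $u_0$ and $u_1$. Equation (\ref{U}) with $\lambda=1$ gives, for any $f$,
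\begin{equation}
\nu_1\|sf\|^2\le9\|f\|_K^2 ,
\label{s}
\end{equation}
so no weight on the half-line $x>0$ escapes to $|X|=\infty$. By parity, the eigenfunctions are orthogonal on this half-line and each has weight $1/2$ there. Hence $u_0$ and $u_1$ are linearly independent.

On the other hand, $\|B\psi\|/\rho\to0$ for both eigenfunctions. By Eq.~(\ref{poly}), both limits point along the single spinor on which $\lim D(x_0)/R=-1$. Next, the eigenvalue equation reads $B\psi=-A\psi/(2\rho)$. Applying $B$ again and using $[B,A]=2i\sqrt\mu\,\sigma_xp$, we obtain
\[
\Big[p^2+(1-\mu)x^2+\frac{A^2}{4\rho^2}-\frac{i\sqrt\mu}{\rho}\sigma_xp\Big]\psi=\epsilon\psi .
\]
We divide by $\nu_1$ and pass to the limit in the sense of distributions, using Eq.~(\ref{poly}). Both limits solve the same scalar equation,
\[
-u''+[q_1X^2+(q_2X+q_3X^2)^2]u=q_0u ,
\]
with finite constants $q_i$. The Wronskian of two $H^1$ solutions is constant and integrable, so it vanishes. Then $u_0$ and $u_1$ are proportional, and this contradiction proves Eq.~(\ref{gap}).

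Now write $\Psi^{(n)}=\sqrt{1-\|z\|^2}\,\Psi+z$ with $z\perp\Psi$. Then $\langle z|K-\epsilon_0|z\rangle=2(E_0^{(n)}-E_0)$. Equations (\ref{energy}), (\ref{levels}) and (\ref{gap}) give $\|z\|_K^2\le Ce^{-n/30}$, and Eq.~(\ref{state}) follows.

Two explicit expressions for the ground-state energy are available. The first avoids solving the secular equation. In the sector $\Pi=+1$, put $T_m=\mathrm{Tr}\{[(\mathsf H-E_c\mathsf S)^{-1}\mathsf S]^m\}$. Then, for $n\ge C$,
\begin{equation}
0\le E_c+T_n/T_{n+1}-E_0\le C\nu_1e^{-n/C}.
\end{equation}
To see this, let $\theta_k=E_k^{(n)}-E_c$, so that $T_m=\sum_k\theta_k^{-m}$ and $0\le T_n/T_{n+1}-\theta_0\le\theta_0\sum_{k\ge1}(\theta_0/\theta_k)^n$. The sum has at most $2n+1$ terms, and Eqs.~(\ref{energy}), (\ref{levels}) and (\ref{gap}) keep $\theta_0/\theta_1$ uniformly below one.

The second is a lowest-order formula with numerical error constants. Take $\nu=\nu_1$ and keep only the states $h_0v$ and $h_1v_\perp$, where $v$ and $v_\perp$ are the lower and upper eigenvectors of $D(x_0)$. With $J=(\nu+1/\nu)/4$, their energies are $x_0^2/2+J-\rho^2$ and $x_0^2/2+3J+\rho^2$, and their coupling has modulus $\beta d/(R\sqrt{2\nu})$. The lower eigenvalue is
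\begin{equation}
\bar E=\frac{x_0^2}2+2J-\sqrt{(J+\rho^2)^2+\frac{(1-\kappa^2)\rho^2}{2\nu}} .
\label{closed}
\end{equation}
For all $g$ and $\Omega$ it satisfies
\begin{equation}
0\le\bar E-E_0\le\min\Big(\frac12,\ \frac54\rho^{-2/3}\Big).
\label{closederr}
\end{equation}

To prove this, write $\bar E=E_c+J-u$ and $\bar u=(1-\kappa^2)/(4\nu)$. Then $u(2\rho^2+2J+u)=2\rho^2\bar u$, so $0\le\bar u-u\le\bar u(2J+\bar u)/(2\rho^2)$. This gives
\begin{equation}
2(\bar E-E_c)\le\frac{\nu^2+\kappa^2}{2\nu}+\frac{5(1-\kappa^2)}{16\nu^2\rho^2}.
\label{upper}
\end{equation}
For $\rho\ge1$, Eq.~(\ref{nu}) shows that the right side is at most $\kappa+\frac{13}{16}\rho^{-2/3}$, and also at most $\nu+\frac5{16}\nu(1-\nu^2)\le1$. For $\rho<1$ we simply have $2(\bar E-E_c)\le2J=1$.

As $K\ge0$, it remains to show that $\epsilon_0\ge\kappa-(2/\rho)^{2/3}$. For $\gamma\le1$, $K\ge p^2+\kappa^2x^2\ge\kappa$. For $\gamma>1$ we use $p^2\ge W'-W^2$ with $W=(r-R)x/\max(|x|,x_0)$. Where $|x|>x_0$, $U+W'-W^2=|x|/r\ge\kappa$. Where $|x|<x_0$, put $q=R-r$, so that $x^2=x_0^2-q(R+r)$. Then
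\[
U+W'-W^2\ge\kappa-\frac{3q}{x_0}+\frac{Rq^3}{x_0^2}\ge\kappa-\frac2{\rho\sqrt\kappa}.
\]
Hence $\kappa-\epsilon_0\le\min[\kappa,2/(\rho\sqrt\kappa)]\le(2/\rho)^{2/3}$, and Eq.~(\ref{closederr}) follows.

These results can be compared with the earlier methods analytically. At $g^2=\Omega/2$ and large $\Omega$, the explicit GVM energy of Ref.~\cite{Zhang} is $-\Omega/2+O(1)$, while $E_0=-5\Omega/8+O(1)$. Its error is thus unbounded outside its intended range, whereas the error of Eq.~(\ref{closed}) tends to zero there. At moderate $g$ and $\Omega$ the GVM value can be the better one, because Eq.~(\ref{closed}) omits the tunneling that Eq.~(\ref{matrices}) retains. Both are variational, so the smaller may always be taken.

Raising the order cannot give an unsqueezed basis the accuracy (\ref{energy}). Suppose each $\sigma_x$ component is expanded in the Fock states $j\le n$ about one center $x_1$, chosen freely for that component. This covers the ordinary Fock basis and the bases of Refs.~\cite{Irish,Zhang,Chen}. Then $\langle(x-x_1)^2\rangle\le2n+1$, and the uncertainty relation gives $\langle K\rangle\ge\langle p^2\rangle\ge1/(8n+4)$. At $\gamma=1$, however, $\epsilon_0\to0$ as $\Omega\to\infty$. The worst-case energy error of every such basis is therefore at least $1/(16n+8)$.

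For our basis, the worst-case error is in fact exponential in $n$ and no smaller. Take $\gamma=1$ and $\Omega=2n$, where the basis consists of the ordinary Fock states. The amplitudes $f_j$ of the lowest eigenvector of the Jacobi matrix alternate in sign. With $E_0\ge-n$, their recurrence gives $(3n+2)|f_j|\ge\sqrt{nj/2}\,|f_{j-1}|$ for $j\le n+1$. For $n\ge C$, Eq.~(\ref{state}) shows that some $j\le n$ has $|f_j|^2\ge1/(2n+2)$. By Stirling's formula, $|f_{n+1}|^2\ge(18e)^{-n}/(Cn)$. Equation (\ref{gap}) then gives $E_0^{(n)}-E_0\ge e^{-4n}/C$.

The last quantity we consider is the mean photon number $N=\langle\Psi|a^\dagger a|\Psi\rangle$. Let $N^{(n)}$ be its value in $\Psi^{(n)}$, and put $\Lambda=x_0/\sqrt{\nu_1}+1/\nu_1$. Then, for $n\ge C$,
\begin{equation}
|N^{(n)}-N|\le C\Lambda e^{-n/60},\qquad\Lambda\le C(1+N).
\label{photon}
\end{equation}
Indeed, $2a^\dagger a$ differs from $p^2+x^2-x_0^2$ by a constant. Since $p^2\le K$ and $|x^2-x_0^2|\le\Lambda(1+\nu_1s^2)$, Eq.~(\ref{s}) bounds the matrix element of the latter operator between $f$ and $\tilde f$ by $C\Lambda\|f\|_K\|\tilde f\|_K$. The first inequality then follows from Eq.~(\ref{state}). The second follows from $\langle x^2\rangle\ge1/(4\epsilon_0)\ge1/(60\nu_1)$ and $x_0^2\le2\langle x^2\rangle+2\langle s^2\rangle$, with Eq.~(\ref{s}). For large $\Omega$ and fixed $\gamma<1$, $\gamma=1$ or $\gamma>1$, $\Lambda$ is of order $1$, $\Omega^{1/3}$ or $\Omega^{1/2}$, respectively. These are the orders of the widths of the intervals in Ref.~\cite{UFV}, and Eq.~(\ref{photon}) reduces each by an exponential factor.

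Below the transition there is also a closed formula. If $\gamma<1$ and $\kappa^3\rho^2\ge1$, then $\nu_1=\kappa$ and $K\ge\kappa(2b^\dagger b+1)$. Equation (\ref{upper}) gives $m\equiv\langle b^\dagger b\rangle\le5/(32\kappa^3\rho^2)$. Expressing $a^\dagger a$ through $b$ and using $|\langle b^2\rangle|\le\sqrt{m(m+1)}$, we find
\begin{equation}
\Big|N-\frac{(1-\kappa)^2}{4\kappa}\Big|\le\frac{\sqrt{m(m+1)}}{\kappa}\le\frac1{2\kappa^{5/2}\rho}.
\end{equation}
This proves, with an error term, the limiting photon number of the effective theory \cite{HPP}, which the bounds of Ref.~\cite{UFV} leave undetermined.

To conclude, the explicit basis (\ref{nu}) gives the low-lying levels of the Rabi model, its ground-state wavefunction and its mean photon number with exponentially small errors, uniformly in the coupling and the detuning. The constants have not been optimized, and we report no numerical tests. The constant in Eq.~(\ref{energy}) can be computed from the proof, but the argument as written needs $n$ in the thousands, so it establishes the form and uniformity of the convergence and not a sharp estimate at small $n$. The constants that rely on Eq.~(\ref{gap}) come from a compactness argument and are not explicit.

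\end{document}
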